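\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Exp}{Exp}
\newcommand{\kk}{\mathbf{k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Maximal rank in three or more variables]{Maximal rank of Schur, elementary and complete symmetric polynomials in three or more variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jonsson Kling and Lundqvist determined when a Schur polynomial $s_{(a,b)}$ in two variables is a maximal rank element on an equigenerated monomial complete intersection. We extend their classification to $s_{(a,\dots,a,b)}$ in any number of variables, which completes the proof of two of the three parts of their conjecture on three variables.

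We also decide when the elementary and the complete homogeneous symmetric polynomials of degree $k$ have maximal rank modulo $(x_1^d,\dots,x_n^d)$, for all $n$ and all $k\geq d$. The case $k=d$ proves their two conjectures on these polynomials. The main tool is reduction of an exponential modulo a prime. It also shows that, for an odd prime $d$, every power of an integral quadratic form that is non-degenerate modulo $d$ has maximal rank in characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field of characteristic zero. By a theorem of Stanley \cite{St} and Watanabe \cite{Wa}, the algebra
\[
A=\kk[x_1,\dots,x_n]/(x_1^d,\dots,x_n^d)
\]
has the strong Lefschetz property: multiplication by a power of $x_1+\dots+x_n$ is injective or surjective in each degree. Any form that behaves in this way is called a \emph{maximal rank element}, or max-rank element, on $A$.

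Jonsson Kling and Lundqvist \cite{JL} asked which of the classical symmetric polynomials are max-rank elements. They obtained two classifications, one for the power sums $p_k$, and one for the Schur polynomials in two variables. The latter \cite[Theorem 4.6]{JL} says that, for $a+b<2d-2$, the polynomial $s_{(a,b)}$ is a max-rank element exactly when $d-\lfloor (a+b)/2\rfloor$ is congruent modulo $a-b+1$ to $0$ or $1$, or to $2$ if $a+b$ is odd. For Schur polynomials in three or more variables their theorems give failure of maximal rank only. They conjectured the answer for the elementary symmetric polynomial $e_d$, for the complete homogeneous symmetric polynomial $h_d$, and for Schur polynomials in three variables when $d$ is large \cite[Conjectures 5.1, 6.1 and 7.2]{JL}.

Our aim is to carry the classification beyond two variables. We treat three families of Schur polynomials for every $n$: the polynomials $s_{(a,\dots,a,b)}$ for all $d$, and the polynomials $e_k$ and $h_k$ for all $d\leq k$. The first family consists of all Schur polynomials when $n=2$. As a result we prove Conjectures 5.1 and 6.1 of \cite{JL} in full, and the first two of the three assertions of Conjecture 7.2. The third assertion remains open.

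Buchweitz and Chen \cite{BC} met the same maximal rank condition in their work on Hilbert--Kunz functions. They proved it for $e_3$ in four variables and all $d$, and they saw roots of unity govern the dependence on $d$ for a nodal cubic curve.

Kustin, Rahmati, and Vraciu \cite{KRV}, and Brinkmann and Kaid \cite{BK}, found periodic behavior in the syzygies of $x^d,y^d,z^d$ on Fermat curves. We find a periodicity on the curves $s_{(a,a,0)}=0$, which comes from the local rings at the coordinate points.

Langer \cite{La} studied quadrics modulo Frobenius powers, and Kyomuhangi, Marangone, Raicu, and Reed \cite{KMRR} classified the monomial complete intersections with the weak Lefschetz property in characteristic $p$. In characteristic $p$ maximal rank usually fails when there are many variables, so our positive results cannot be obtained by reducing the multiplication map modulo a fixed prime. We reduce its exponential instead.

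Section 2 contains a criterion for maximal rank and a supply of kernel elements. Section 3 is about quadratic forms. Theorem \ref{thm:quadric} extends the result of \cite{JL} on $p_2$, for an odd prime $d$, to all quadratic forms that are non-degenerate modulo $d$, and Theorem \ref{thm:three} handles the degenerate forms that divide $e_3$ and $h_3$ when $d=3$. In Section 4 we classify $s_{(a,\dots,a,b)}$ in Theorem \ref{thm:schur}. Sections 5 and 6 lead to Theorem \ref{thm:e} on $e_k$ and Theorem \ref{thm:h} on $h_k$, and include some cases with $k<d$. Section 7 describes what is left open.

\section{Algebraic preliminaries}

We keep the notation $A$ from the introduction, with $n,d\geq2$. For a form $f$ of degree $k$ we put
\[
D=n(d-1)-k.
\]
A \emph{kernel element} of $f$ is a non-zero homogeneous $g\in A$ with $fg=0$. It is \emph{unexpected} if $2\deg g\leq D$. The following criterion is standard, see \cite[Lemma 1]{BC} and \cite[Lemma A.2]{JL}.

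\begin{lemma}\label{lem:crit}
A form $f$ is a max-rank element on $A$ if and only if it has no unexpected kernel element, if and only if multiplication by $f$ is injective on $A_{\lfloor D/2\rfloor}$.
\end{lemma}

\begin{proof}
The Hilbert function of $A$ is symmetric and unimodal, so $\dim A_j\leq\dim A_{j+k}$ when $2j\leq D$. Since $A$ is Gorenstein, multiplication by $f$ on $A_{D-j}$ is the transpose of multiplication by $f$ on $A_j$. This gives the first equivalence. The second holds because a non-zero form below the socle degree has a non-zero multiple in the next degree.
\end{proof}

In particular, $f$ is a max-rank element if $D<0$, and also if $D\leq1$ and $f\neq0$ in $A$.

Products of Vandermonde polynomials were used in the inverse system in \cite[Section 5]{JL}, and products of the shape below were proposed at the end of \cite[Section 6]{JL}. We use them directly in $A$. A \emph{block of type $(m,u)$}, where $1\leq m\leq d$ and $0\leq u\leq d-m$, is a set $I$ of $m$ variables together with the polynomial
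\[
V_{I,u}=\prod_{i\in I}x_i^u\prod_{i,j\in I,\ i<j}(x_i-x_j).
\]
Its \emph{width} is $w=d-m-u$. A block of type $(d,0)$ is called \emph{full}.

\begin{lemma}\label{lem:blocks}
Partition the variables into blocks of types $(m_i,u_i)$ and widths $w_i$, let $g$ be the product of their polynomials, and put
\[
E=\sum_i m_i(w_i-u_i).
\]
\begin{enumerate}
\item If $\sum_iw_i<k$, then $g$ is a kernel element of $h_k$.
\item If fewer than $k$ variables lie in blocks of positive width, then $g$ is a kernel element of $e_k$.
\end{enumerate}
In both cases $g$ is unexpected if and only if $E\geq k$.
\end{lemma}

\begin{proof}
All exponents in $g$ are less than $d$, so $g\neq0$. By the bialternant formula, $s_\mu(x_I)V_{I,u}$ is an alternant with largest exponent $\mu_1+m-1+u$. It therefore vanishes in $A$ when $\mu_1>w$. Expanding $h_k$ or $e_k$ as a sum of products over the blocks now gives (1) and (2). Finally, $m(d-1)-2\deg V_{I,u}=m(w-u)$, so $E=n(d-1)-2\deg g$.
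\end{proof}

Full blocks contribute nothing to $\sum w_i$ or to $E$.

\section{Quadratic forms}

In this section $d$ is an odd prime and $\sigma=n(d-1)/2$. All forms have rational coefficients, so we may take $\kk=\mathbb Q$. Let
\[
B=\mathbb Z_{(d)}[x_1,\dots,x_n]/(x_1^d,\dots,x_n^d)\subset A,\qquad \bar B=B/dB.
\]
We write $\exp$ for the exponential of a nilpotent element of $A$, and $\Exp(y)=\sum_{l<d}y^l/l!$ for the truncated exponential, which also makes sense over $\mathbb F_d$.

Every form of positive degree has $d$-th power zero in $\bar B$, and thus has kernel elements of bounded degree there. What does survive reduction is the following standard identity in $\mathrm{SL}_2$, a group version of the $\mathfrak{sl}_2$-action used in \cite{Wa}.

\begin{lemma}\label{lem:bruhat}
Let $0\leq m<d$, and let $F$ be the operator on $\mathbb F_d[y]/(y^{m+1})$ given by $F(y^i)=i(m+1-i)y^{i-1}$. Then multiplication by $\Exp(y)$ equals $\Exp(F)\,W\Exp(F)$, where $W$ sends each $y^i$ to a non-zero multiple of $y^{m-i}$.
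\end{lemma}

\begin{proof}
Identify $y^i$ with the binary form $(\eta\partial_\xi)^i\xi^m$, a non-zero multiple of $\xi^{m-i}\eta^i$. Then $y$ acts as $\eta\partial_\xi$ and $F$ as $\xi\partial_\eta$. Thus $\Exp(y)$ is the substitution $\xi\mapsto\xi+\eta$, and $\Exp(\pm F)$ is the substitution $\eta\mapsto\eta\pm\xi$. The composite $W=\Exp(-F)\Exp(y)\Exp(-F)$ is the substitution $\xi\mapsto\eta$, $\eta\mapsto-\xi$.
\end{proof}

\begin{theorem}\label{thm:quadric}
Let $d$ be an odd prime and let $Q\in\mathbb Z[x_1,\dots,x_n]$ be a quadratic form that is non-degenerate modulo $d$. Then every power of $Q$ is a max-rank element on $A$.
\end{theorem}

\begin{proof}
Over the local ring $\mathbb Z_{(d)}$ we can write $Q=\sum c_i\ell_i^2$, where the $c_i$ are units and $\ell_1,\dots,\ell_n$ is a basis of $B_1$. For any $\ell=\sum b_ix_i\in B_1$ we have $\exp(\ell)=\prod\Exp(b_ix_i)\in B$, so $\ell^l/l!\in B$ for all $l$. It follows that
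\[
\frac{\ell^{2l}}{l!}=l!\left(\frac{\ell^l}{l!}\right)^2\in dB\qquad\text{for } l\geq d.
\]
Hence $\exp(Q)$ lies in $B$, and its image in $\bar B$ is $U=\prod_i\Exp(c_i\ell_i^2)$.

In characteristic $d$ the ideals $(x_1^d,\dots,x_n^d)$ and $(\ell_1^d,\dots,\ell_n^d)$ coincide, so $\bar B=\bigotimes_i\mathbb F_d[\ell_i]/(\ell_i^d)$. The even and the odd part of the $i$-th factor are cyclic modules over $\mathbb F_d[y]$, where $y=c_i\ell_i^2$, and both have degrees symmetric about $(d-1)/2$. Apply Lemma \ref{lem:bruhat} to these modules and take the tensor product. We find that multiplication by $U$ equals $LWL$, where $L$ is the identity plus an operator that lowers degrees, and $W$ maps $\bar B_j$ bijectively to $\bar B_{2\sigma-j}$. Therefore $U\bar B_{\leq j}=L\bar B_{\geq2\sigma-j}$. Since $L$ is bijective and preserves $\bar B_{<2\sigma-j}$, we obtain
\begin{equation}\label{eq:opposite}
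U\bar B_{\leq j}\cap\bar B_{<2\sigma-j}=0.
\end{equation}

Suppose that $g\in A_j$ is an unexpected kernel element of $Q^t$, so that $j+2t\leq2\sigma-j$. After scaling, $g\in B\setminus dB$. Since $Q^tg=0$, all terms of $\exp(Q)g$ have degree less than $j+2t$. By \eqref{eq:opposite}, the image of $g$ in $\bar B$ is annihilated by the unit $U$, a contradiction.
\end{proof}

\begin{remark}
The first step of the proof reflects the fact that the square of the maximal ideal of $\bar B$ has divided powers that do not depend on coordinates. This is familiar in the theory of modular Lie algebras, compare \cite{Sk}.
\end{remark}

When $d=3$ we have $p_3=0$ in $A$, and Newton's identities become
\begin{equation}\label{eq:newton}
6e_3=p_1(p_1^2-3p_2),\qquad 6h_3=p_1(p_1^2+3p_2).
\end{equation}
The quadratic factors have rank one modulo $3$, so Theorem \ref{thm:quadric} does not apply. For them we exponentiate $p_1$.

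\begin{theorem}\label{thm:three}
Let $d=3$, and let $c$ be an integer with $cn\not\equiv-1\pmod3$. Then $Q=p_1^2-3cp_2$ and $p_1Q$ are max-rank elements on $A$.
\end{theorem}

\begin{proof}
By the strong Lefschetz property, multiplication by $p_1$ is injective on $A_{n-2}$. By Lemma \ref{lem:crit}, both claims therefore follow if multiplication by $Q$ is injective on $A_{n-1}$. Suppose that $Qg=0$ with $g\in B_{n-1}\setminus3B$. Then
\[
\exp(p_1)g=\sum_{l\geq0}\left(\frac{3^l\,l!}{(2l)!}+\frac{3^l\,l!}{(2l+1)!}\,p_1\right)c^l\,\frac{p_2^l}{l!}\,g.
\]
Here $p_2^l/l!\in B$, because $\exp(p_2)=\prod(1+x_i^2)$. For $N\geq1$, the $3$-adic valuation of $N!$ is at most $(N-1)/2$. So the first fraction is divisible by $3$ for $l\geq1$, and the second for $l\geq3$. The second equals $1/2$ for $l=1$ and $3/20$ for $l=2$.

From now on we compute in $\bar B$. With $U=\prod\Exp(x_i)$ and $v=p_1g\in\bar B_n$, we have shown that
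\begin{equation}\label{eq:Ug}
Ug=g+v+\frac c2\,p_2v.
\end{equation}
Moreover $p_1v=3cp_2g=0$, so multiplying \eqref{eq:Ug} by $p_1$ gives $Uv=v$.

Let $F_i$ be the operator of Lemma \ref{lem:bruhat} in the variable $x_i$, which sends $1,x_i,x_i^2$ to $0,2,2x_i$, and put $F=\sum F_i$. Then $U=LWL$, where $W\bar B_j=\bar B_{2n-j}$ and
\[
L^{-1}=\prod_i\Exp(-F_i)=1-F+\tfrac12F^2+\cdots,
\]
the omitted terms lowering the degree by at least three.

We have $L^{-1}v=L^{-1}Uv=WLv\in\bar B_{\geq n}$. Its component of degree $n-1$ thus vanishes, which says that $Fv=0$. Similarly $L^{-1}Ug=WLg\in\bar B_{\geq n+1}$. If $v$ were zero, then by \eqref{eq:Ug} the component of $L^{-1}Ug$ of degree $n-1$ would be $g\neq0$. Hence $v\neq0$. The component of degree $n$ gives
\begin{equation}\label{eq:degn}
v+\frac c4F^2(p_2v)=0.
\end{equation}
Since $Fv=0$, we can write
\[
F^2(p_2v)=[F,[F,p_2]]\,v=\sum_{i=1}^n[F_i,[F_i,x_i^2]]\,v.
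\]
The operator $[F_i,[F_i,x_i^2]]=F_i^2x_i^2-2F_ix_i^2F_i+x_i^2F_i^2$ multiplies $1,x_i,x_i^2$ by $4,-8,4$ respectively, so it is the identity modulo $3$. Equation \eqref{eq:degn} thus reads $(1+cn)v=0$, contrary to the assumption on $c$.
\end{proof}

\section{Schur polynomials}

Let $n\geq3$ and $\lambda=(a,\dots,a,b)$, with $n-1$ parts equal to $a$, where $a\geq b\geq0$ and $a\geq1$. Put
\[
s=a-b,\qquad t=d-1-a.
\]
Inverting the variables in the bialternant formula shows that
\[
s_\lambda=(x_1\cdots x_n)^a\,h_s(x_1^{-1},\dots,x_n^{-1}),
\]
and for this form $D=nt+s$. Let $g=\sum c_\alpha x^\alpha$ be a form of degree $j$. Reading off the coefficient of $(x_1\cdots x_n)^ax^\mu$, we see that $s_\lambda g=0$ in $A$ if and only if
\begin{equation}\label{eq:system}
\sum_{\alpha\geq\mu}c_\alpha=0\quad\text{for all }\mu\in\mathbb Z^n\text{ with }|\mu|=j-s\text{ and }\mu_1,\dots,\mu_n\leq t.
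\end{equation}
Here $|\mu|=\sum\mu_i$, and vectors are compared coordinatewise.

\begin{lemma}\label{lem:reduce}
The following hold.
\begin{enumerate}
\item If $t\leq0$, then $s_\lambda$ is a max-rank element if and only if $D\leq1$.
\item If $t\geq0$, then $(x_1x_2)^t(x_1-x_2)$ is a kernel element. It is unexpected if and only if $(n-4)t+s\geq2$.
\item If $t,b\geq1$, then $s_\lambda$ is a max-rank element if and only if $(n-2)t\leq s+1$ and $s_{(s,\dots,s,0)}$ is a max-rank element for the exponent $d-b=s+t+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau=\max(t,0)$ and $g=(x_1x_2)^\tau(x_1-x_2)$. Then $g\neq0$ in $A$, since $\tau+1<d$. Each sum in \eqref{eq:system} contains both terms of $g$ or neither, so $g$ is a kernel element. It is unexpected exactly when $4\tau+2\leq D$. This proves (2) and the necessity in (1). For $t\leq0$, the form $s_\lambda$ is the sum of all monomials in $A_{|\lambda|}$, so it is non-zero when $D\geq0$. This gives the sufficiency in (1).

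If $b\geq1$, then $x_1^{d-b}$ is a kernel element, and it is unexpected exactly when $(n-2)t\geq s+2$. In the opposite case $\lfloor D/2\rfloor<d-b$. The two algebras in (3) then agree with the polynomial ring in degree $\lfloor D/2\rfloor$, and both $D$ and the system \eqref{eq:system} depend only on $n,s,t$.
\end{proof}

\subsection{The case $n=3$}

By Lemma \ref{lem:reduce} it is enough to study $f=s_{(s,s,0)}(x,y,z)$ with $s\geq1$. No variable divides $f$, so the variables are non-zerodivisors in $S=\kk[x,y,z]/(f)$. For every $d\geq0$, let
\[
Z_d=\{(g_1,g_2,g_3)\in x^dS\oplus y^dS\oplus z^dS\mid g_1+g_2+g_3=0\},
\]
graded as a submodule of $S^3$. Define $\rho(d)=2m-3d$, where $m$ is the least degree of a non-zero element of $Z_d$.

\begin{lemma}\label{lem:syz}
A kernel element of $f$ in $A_j$ gives a non-zero element of $Z_d$ of degree $j+2s$. If $d\geq2s$, then $f$ is a max-rank element if and only if $\rho(d)\geq2s-2$.
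\end{lemma}

\begin{proof}
The elements of $Z_d$ of degree $m=j+2s$ come from polynomial identities $fg=g_1+g_2+g_3$, where $\deg g=j$ and $g_1,g_2,g_3$ are multiples of $x^d,y^d,z^d$. If the triple is zero in $S^3$, then division by $f$ shows that $g=0$ in $A$. This gives the first claim.

Conversely, suppose that $g=0$ in $A$ and $m<2d$. Write $g=g_1'+g_2'+g_3'$ with multiples of $x^d,y^d,z^d$. The differences $g_i-fg_i'$ form a relation of degree less than $2d$ on the regular sequence $x^d,y^d,z^d$, so they vanish. The triple is then zero in $S^3$.

The inequality $2j\leq D$ is equivalent to $2m-3d\leq2s-3$, and for $d\geq2s$ it implies $m<2d$. The second claim follows from Lemma \ref{lem:crit}.
\end{proof}

The next lemma reduces the problem to finitely many $d$ for each $s$.

\begin{lemma}\label{lem:period}
For all $d\geq0$ we have $Z_{d+2s+2}=(xyz)^{s+1}Z_d$. In particular, $\rho(d+2s+2)=\rho(d)$.
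\end{lemma}

\begin{proof}
Put $q=s+1$. Each side consists of the triples with sum zero whose entries lie in three given principal ideals, generated by non-zerodivisors. As $S$ is Cohen--Macaulay, membership in such an ideal can be tested at the primes $\mathfrak p$ of height one. It therefore suffices to compare the localizations at $\mathfrak p$. They agree if $xyz\notin\mathfrak p$.

Otherwise $\mathfrak p$ contains exactly two of the variables, because $f\equiv(xy)^s\pmod z$ and $f$ is symmetric. Say $y,z\in\mathfrak p$ and $x\notin\mathfrak p$. Then
\[
(Z_d)_{\mathfrak p}=\{(-g_2-g_3,g_2,g_3)\mid g_2\in y^dS_{\mathfrak p},\ g_3\in z^dS_{\mathfrak p}\}.
\]
The numerator in the bialternant formula for $f$ vanishes in $S$, which means that
\[
y^q\bigl(x^q(x-y)+z^q(y-z)\bigr)=z^q\,x^q(x-z).
\]
The cofactors of $y^q$ and $z^q$ are units in $S_{\mathfrak p}$. Thus $(xyz)^q$, $y^{2q}$ and $z^{2q}$ generate the same ideal of $S_{\mathfrak p}$, and the two localizations agree.
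\end{proof}

\begin{proposition}\label{prop:ss0}
Let $s\geq1$ and $d\geq s+2$. Then $s_{(s,s,0)}$ is a max-rank element exactly in the cases of the following table.
\begin{equation}\label{eq:table}
\begin{array}{c|l}
s&\text{condition on }d\\ \hline
1&\text{none}\\
2&d\equiv2,4,5\pmod6\\
3&d\equiv6\pmod8\\
4&d\equiv8\pmod{10}
\end{array}
\end{equation}
In particular, it is never a max-rank element if $s\geq5$.
\end{proposition}

\begin{proof}
If $d<2s$, then $s-t\geq2$ and Lemma \ref{lem:reduce}(2) gives failure, in agreement with the table. Assume that $d\geq2s$, and let $r$ be the remainder of $d$ modulo $2s+2$. By Lemmas \ref{lem:syz} and \ref{lem:period}, we must decide whether $\rho(r)\geq2s-2$. There are three upper bounds.
\begin{itemize}
\item The element $(xy)^r(1,-1,0)$ of $Z_r$ gives $\rho(r)\leq r$.
\item If $r\geq s+1$, then Lemma \ref{lem:reduce}(2) for the exponent $r$ gives a non-zero element of $Z_r$ of degree $2r-1$. So $\rho(r)\leq r-2$.
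\item By Lemma \ref{lem:period}, $(xyz)^{s+1}(1,-1,0)\in Z_{2s+2}\subseteq Z_r$. So $\rho(r)\leq3(2s+2-r)$.
\end{itemize}
These leave only the pairs
\[
(s,r)=(1,0),(1,1),(1,2),(2,2)\quad\text{and}\quad(1,3),(2,4),(2,5),(3,6),(4,8),
\]
which are those of the table. We show that $\rho(r)\geq2s-2$ for each of them.

For the first four, we need $Z_r$ to vanish in degrees at most $-1,1,2,3$ respectively. This is clear for $(1,0)$. When $s=1$, each of the sets $\{x,y,z\}$ and $\{x^2,y^2,z^2\}$ is linearly independent in $S$. When $s=2$, the ring $S$ agrees with the polynomial ring up to degree $3$.

For the other five, Lemma \ref{lem:syz} applies with $d=r$. Then $t=1,1,2,2,3$ respectively, the degree $j=\lfloor D/2\rfloor$ equals $2t$, and $j-s=1,0,2,1,2$. We must show that \eqref{eq:system} has only the zero solution. The system is symmetric, so if it forces $c_\alpha=0$, then it does so for all permutations of $\alpha$. Its equations with $\mu_3\leq0$ are
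\[
T_{u,v}:=\sum_{\alpha_1\geq u,\ \alpha_2\geq v}c_\alpha=0\qquad(u,v\leq t,\ u+v\geq j-s).
\]
They give $c_{t,t,0}=T_{t,t}=0$ and, for $0\leq u,v<t$ with $u+v\geq j-s$,
\[
c_{u,v,j-u-v}=T_{u,v}-T_{u+1,v}-T_{u,v+1}+T_{u+1,v+1}=0.
\]
This removes $c_{110}$ when $t=1$, it removes $c_{220},c_{112}$ when $t=2$, and it removes $c_{330},c_{204},c_{114},c_{213},c_{222}$ when $t=3$. Up to permutation, at most $c_{j-1,1,0}$ and $c_{j,0,0}$ remain. The first vanishes by $T_{t,1}=0$, and then the second by $T_{t,0}=0$.
\end{proof}

\subsection{The case of arbitrary $n$}

We need one known result. Buchweitz and Chen \cite{BC} proved that Cayley's cubic $e_3(x_1,x_2,x_3,x_4)=s_{(1,1,1,0)}$ is a max-rank element on $\kk[x_1,\dots,x_4]/(x_1^d,\dots,x_4^d)$ for every $d$.

\begin{theorem}\label{thm:schur}
Let $n\geq3$, $d\geq2$, $a\geq b\geq0$ and $a\geq1$. The Schur polynomial $s_{(a,\dots,a,b)}(x_1,\dots,x_n)$ is a max-rank element on $A$ if and only if one of the following holds.
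\begin{itemize}
\item $(n-1)a+b\geq n(d-1)-1$.
\item $n=3$, $b=0$, and $s=a$ and $d$ are as in the table \eqref{eq:table}.
\item $n=3$, $b\geq1$, and $(a-b,d-a)$ is one of
\[
(0,2),\ (1,2),\ (1,3),\ (2,2),\ (2,3),\ (3,3),\ (4,4).
\]
\item $n=4$, $a=b+1$, and either $b=0$ or $d=a+2$.
\end{itemize}
\end{theorem}

\begin{proof}
The first condition says that $D\leq1$, and it forces $t\leq0$. The other conditions allow $t\leq0$ only when $d=2$, and then $D\leq1$ as well. So Lemma \ref{lem:reduce}(1) settles the case $t\leq0$, and we assume that $t\geq1$.

For $n=3$ and $b=0$ we use Proposition \ref{prop:ss0}. For $n=3$ and $b\geq1$, Lemma \ref{lem:reduce}(3) says that maximal rank holds exactly when $t\leq s+1$ and either $s=0$ or the exponent $s+t+1$ is allowed by the table. As $d-a=t+1$, this gives the seven pairs.

Let $n\geq4$. If $s=0$, then $b\geq1$ and Lemma \ref{lem:reduce}(3) gives failure. If $s\geq1$, then Lemma \ref{lem:reduce}(2) gives failure unless $n=4$ and $s=1$. In that case maximal rank holds for $b=0$ by the theorem of Buchweitz and Chen. For $b\geq1$ it then holds exactly when $t=1$, by Lemma \ref{lem:reduce}(3).
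\end{proof}

\begin{corollary}
The first two assertions of \cite[Conjecture 7.2]{JL} hold. That is, for $n=3$ and large $d$, the polynomial $s_\lambda$ is not a max-rank element if $\lambda_3\neq0$, if $\gcd(\lambda_1+2,\lambda_2+1)>1$, or if $\lambda=(s,s,0)$ with $s\geq5$, and for $\lambda=(s,s,0)$ with $s=2,3,4$ the answer is given by \eqref{eq:table}.
\end{corollary}

\begin{proof}
In the first two cases $s_\lambda$ is reducible, and \cite[Proposition 4.8]{JL} gives failure for $d\geq|\lambda|+3$. The rest is Proposition \ref{prop:ss0}.
\end{proof}

\section{The elementary symmetric polynomial}

For $d=2$ we have $e_k=h_k=p_1^k/k!$ in $A$, and this is a max-rank element by the strong Lefschetz property. We therefore assume that $d\geq3$ in this section and the next. The following lemma extends the construction in \cite[Proposition 5.2]{JL}, where $k=d$.

\begin{lemma}\label{lem:e}
Let $2\leq k\leq n$, and let $c$ be the remainder of $n-k+1$ modulo $d$. If
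\begin{equation}\label{eq:excess}
(k-1)(d-1)-c(d-c)\geq k,
\end{equation}
then $e_k$ is not a max-rank element. For $k\geq4$ and $3\leq d\leq4k-7$, the inequality \eqref{eq:excess} holds for every integer $c$.
\end{lemma}

\begin{proof}
Take $k-1$ blocks of type $(1,0)$ and, if $c>0$, one block of type $(c,d-c)$. Put the remaining variables in full blocks. Only the first $k-1$ blocks have positive width, and $E$ is the left side of \eqref{eq:excess}. So Lemma \ref{lem:blocks} applies.

That left side is an integer, and it is at least $(k-1)(d-1)-d^2/4$. This concave function of $d$ takes the value $2k-17/4$ at both $d=3$ and $d=4k-7$, and $2k-17/4>k-1$ for $k\geq4$.
\end{proof}

\begin{theorem}\label{thm:e}
Let $2\leq k\leq n$ and $d\geq3$.
\begin{enumerate}
\item If $d$ is prime, then $e_2$ is a max-rank element on $A$ if and only if $n\not\equiv1\pmod d$.
\item If $k=d=3$, then $e_3$ is a max-rank element on $A$ if and only if $n\not\equiv2\pmod3$.
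\item If $k\geq4$, and $d\leq4k-7$ or $n\leq2k-2$, then $e_k$ is not a max-rank element on $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
The failures in (1) and (2) are the case $c=0$ of Lemma \ref{lem:e}. The Hessian of $e_2$ has determinant $\pm(n-1)$, so Theorem \ref{thm:quadric} completes (1). Theorem \ref{thm:three} and \eqref{eq:newton} complete (2).

Part (3) follows from Lemma \ref{lem:e} when $d\leq4k-7$. If $d>4k-7$ and $n\leq2k-2$, then $c=n-k+1\leq k-1\leq d/2$. The left side of \eqref{eq:excess} is then at least $(k-1)(k-2)\geq k$.
\end{proof}

Parts (2) and (3) cover every $k\geq d$. For $k=d$ we obtain \cite[Conjecture 5.1]{JL}, whose necessity part was proved there.

\begin{corollary}\label{cor:e}
For $n\geq3$ and $2\leq d\leq n$, the polynomial $e_d$ is a max-rank element on $A$ exactly when $d=2$, or $d=3$ and $n\not\equiv2\pmod3$.
\end{corollary}

\section{The complete homogeneous symmetric polynomial}

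Let $n\geq3$ and $3\leq d\leq k$, and put
\[
r=\left\lfloor\frac{n+k-1}{d}\right\rfloor,\qquad w=rd-n.
\]
Then $r\geq1$, $0\leq k-d\leq w<k$ and $n-r=\lfloor D/d\rfloor+1$. A single choice of blocks disposes of most cases.

\begin{lemma}\label{lem:h}
Suppose that $D\geq2$, that $(d,D)\neq(3,3)$, and that $h_k$ is a max-rank element. Then $w\leq1$, or $(w,d,k)=(2,3,5)$, or $(n,d,k)=(3,5,7)$.
\end{lemma}

\begin{proof}
Since $r<n\leq rd$, we can partition the variables into $r$ blocks of types $(m_i,0)$ whose sizes differ by at most one. The widths $w_i=d-m_i$ have sum $w<k$. Lemma \ref{lem:blocks} gives a kernel element $g$, which by assumption is not unexpected.

If some $m_i=1$, then all $m_i\leq2$, and $\deg g=n-r=\lfloor D/d\rfloor+1$. This is at most $D/2$, because $D\geq2$, $d\geq3$ and $(d,D)\neq(3,3)$, which is a contradiction. So all $m_i\geq2$, and
\begin{equation}\label{eq:chain}
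2w\leq E=\sum_i m_iw_i<k\leq w+d.
\end{equation}
In particular $d\geq w+1$. Assume that $w\geq2$.

If $r=1$, then $d=n+w$ and $E=nw$, so \eqref{eq:chain} gives $(n-2)(w-1)<2$. Thus $n=3$, $w=2$, $d=5$ and $k=7$.

If $r\geq2$, then $\sum w_i^2\leq\lceil w^2/2\rceil$, since the $w_i$ differ by at most one. As $E=wd-\sum w_i^2$, we get
\[
(w-1)d<w+\lceil w^2/2\rceil.
\]
Together with $d\geq w+1$ this implies $(w-3)(w+1)<0$. So $w=2$, the displayed inequality gives $d=3$, and \eqref{eq:chain} gives $k=5$.
\end{proof}

\begin{theorem}\label{thm:h}
Let $n\geq3$ and $3\leq d\leq k$. Then $h_k$ is a max-rank element on $A$ if and only if one of the following holds.
\begin{itemize}
\item $k\geq n(d-1)-1$.
\item $d=3$ and $k=2n-3$.
\item $d=k=3$ and $n\not\equiv1\pmod3$.
\item $d=k=4$ and $n=3$.
\end{itemize}
\end{theorem}

\begin{proof}
We begin with sufficiency. In the first case $D\leq1$, and $h_k\neq0$ in $A$ if $D\geq0$. The third case follows from Theorem \ref{thm:three} and \eqref{eq:newton}. For the other two, note that the coefficient of a monomial in $h_kg$ is the sum of the coefficients in $g$ of its divisors.

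In the second case $D=3$, so let $g=\sum c_ix_i$ satisfy $h_kg=0$. The monomial $x_1x_2x_3^2\cdots x_n^2$ gives $\sum_l c_l=0$, and $\prod_{l\neq i}x_l^2$ gives $\sum_{l\neq i}c_l=0$. So $g=0$.

In the fourth case $D=5$, so let $g=\sum c_\alpha x^\alpha$ be a quadratic form with $h_4g=0$. Comparing $x_1^2x_2^2x_3^2$ with $x_1x_2^2x_3^3$ gives $c_{200}=0$, and by symmetry $c_{020}=c_{002}=0$. Then $x_2^3x_3^3$ gives $c_{011}=0$, and by symmetry $g=0$.

Now suppose that none of the four conditions holds. Then $D\geq2$ and $(d,D)\neq(3,3)$, so we only need to consider the cases left by Lemma \ref{lem:h}. Recall that $n\equiv-w\pmod d$ and $d\leq k\leq d+w$. The cases $d=k=3$ with $w\leq1$, $(n,d,k)=(3,4,4)$ and $(n,d,k)=(4,3,5)$ are excluded by our assumption. All the others appear in the following table.
\[
\begin{array}{c|l|l|c|c}
w&\text{case}&\text{types of blocks}&\sum w_i&E\\ \hline
0&k=d\geq4&(1,1),(d-1,0)&d-1&2d-4\\
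1&k=d\geq5&(1,2),(d-2,0)&d-1&3d-9\\
1&k=d=4,\ n\geq7&(1,2),(3,0),(3,0)&3&5\\
1&k=d+1\geq5&(1,1),(d-2,0)&d&3d-7\\
1&d=3,\ k=4,\ n\geq5&(1,1),(2,0),(2,0)&3&4\\
2&d=3,\ k=5,\ n\geq7&(1,1),(2,0),(2,0),(2,0)&4&6\\
2&d=5,\ k=7,\ n=3&(1,1),(2,0)&6&8
\end{array}
\]
In each row the number of variables outside the listed blocks is a non-negative multiple of $d$, and we put them in full blocks. Each row has $\sum w_i<k\leq E$, so Lemma \ref{lem:blocks} gives an unexpected kernel element.
\end{proof}

For $k=d$ the first condition never holds, and the second implies the third. We obtain \cite[Conjecture 6.1]{JL}, of which the failure for $d\geq n+2$ was known \cite[Proposition 6.2]{JL}.

\begin{corollary}\label{cor:h}
For $n\geq3$ and $d\geq2$, the polynomial $h_d$ is a max-rank element on $A$ exactly when $d=2$, or $d=3$ and $n\not\equiv1\pmod3$, or $(n,d)=(3,4)$.
\end{corollary}

The same tools reach some degrees below $d$.

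\begin{proposition}
If $d$ is an odd prime, then $h_2$ is a max-rank element on $A$ if and only if $n\not\equiv-1\pmod d$. If $k\geq4$, $3\leq d\leq4k-7$ and $n\geq(k-1)(d-1)$, then $h_k$ is not a max-rank element on $A$.
\end{proposition}

\begin{proof}
The Hessian of $h_2$ has determinant $n+1$, so the positive statement follows from Theorem \ref{thm:quadric}. For the failures, let $c$ be the remainder of $n-(k-1)(d-1)$ modulo $d$. Take $k-1$ blocks of type $(d-1,0)$, one block of type $(c,d-c)$ if $c>0$, and full blocks. The widths have sum $k-1$, and $E$ is the left side of \eqref{eq:excess}. We have $E\geq k$ when $k=2$ and $c=0$, and also in the second statement, by Lemma \ref{lem:e}.
\end{proof}

\section{Outlook and further observations}

The third assertion of \cite[Conjecture 7.2]{JL} predicts maximal rank, for all large $d$, for the remaining partitions in three variables. Proposition \ref{prop:ss0} confirms it for $(1,1,0)$, but we have not proved it in general. When $\lambda_1>\lambda_2$, the curve $s_\lambda=0$ meets the coordinate lines away from the coordinate points, and the proof of Lemma \ref{lem:period} no longer applies.

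Corollaries \ref{cor:e} and \ref{cor:h} show that, for $d=3$ and $n\geq3$, the algebras $A/(e_3)$ and $A/(h_3)$ have the same Hilbert series exactly when $3$ divides $n$. Indeed, for the other $n$ exactly one of the two forms has maximal rank. According to \cite[Conjecture 7.3]{JL}, the same should be true of their graded Betti numbers. The necessity of $3\mid n$ follows, while its sufficiency is not settled here.

For $k<d$ our results on $e_k$ and $h_k$ are partial. When $k=3$ and $d=4$, Lemma \ref{lem:e} gives failure unless $4$ divides $n$, and $n=4$ is Cayley's cubic. This suggests a first test case.

\begin{question}
Is $e_3$ a max-rank element on $\kk[x_1,\dots,x_n]/(x_1^4,\dots,x_n^4)$ whenever $4$ divides $n$?
\end{question}

\end{document}
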